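\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\begin{document}
\title{Stabilization in Kostant's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a stabilization theorem for Kostant's problem for simple highest
weight modules over $\mathfrak{sl}_n$. If a tableau has $m$ boxes below its
first row, then the answer depends on the lengths of the runs in the first
row only up to the threshold $2m+1$. Hence, for each $m$, the problem in all
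ranks reduces to $n\leq 2m^2+4m+1$, and the Kostant cuspidal tableaux form
finitely many families. For each partition $\mu$, the number of Kostant
positive involutions of shape $(n-|\mu|,\mu)$ is eventually a polynomial in
$n$, and their proportion tends to a positive rational number. We also show
that a long row can be inserted at any position without changing the answer.
\end{abstract}

\maketitle

\section{Introduction and description of results}\label{s1}

A module $M$ over a reductive Lie algebra $\g$ is {\em Kostant positive} if
every adjointly finite linear endomorphism of $M$ is given by an element of
$U(\g)$. Otherwise it is {\em Kostant negative}. Deciding between the two is
{\em Kostant's problem}, see \cite{Jo} and the survey \cite{Ma}. The problem
is open for the simple modules $L_w$, $w\in S_n$, in the principal block of
category $\mathcal O$ for $\mathfrak{sl}_n$. By \cite[Theorem~61]{MS}, the
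answer for $L_w$ depends only on the recording tableau of $w$. So we can speak
of Kostant positive and negative standard Young tableaux or, equivalently,
involutions.

Mackaay, Mazorchuk and Miemietz solved the problem for shapes with two rows
in \cite{MMM}. Creedon and Mazorchuk solved it for the shapes $(n-2,1,1)$ and
$(n-3,2,1)$ in \cite{CM2}. In \cite{CM1}, they proved that a permutation
with a negative consecutive pattern is negative. This reduces the problem to
finding the minimal negative patterns, called {\em Kostant cuspidal}. They
found four infinite families of these, two of which have shape $(n-4,2,2)$.
Thus there can be infinitely many obstructions even when all rows but the
first are fixed. Each of these infinite families has required its own
argument. We show that, once the rows below the first are fixed, the problem
is always a finite one.

Let $T$ be a standard tableau of size $n$, and let $x_1<\dots<x_m$ be its
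entries below the first row. Deleting the first row and replacing $x_i$ by
$i$ gives a standard tableau, the {\em tail} of $T$. Set $x_0=0$ and
$x_{m+1}=n+1$. The numbers $g_i=x_{i+1}-x_i-1$, for $0\leq i\leq m$, are the
{\em gaps} of $T$. The tail and the gaps determine $T$. Our main result is the
following, see Theorem~\ref{thm-main} and Corollary~\ref{cor-cusp}.

{\bf Theorem A.} {\em Let $T$ be a standard tableau with $m$ boxes below the
first row.
\begin{enumerate}[$($a$)$]
\item Whether $T$ is Kostant positive depends only on its tail and on the
numbers $\min(g_i,2m+1)$. In particular, the answer for $T$ is the answer for
an explicit tableau of size at most $2m^2+4m+1$.
\item Whether $T$ is Kostant cuspidal depends only on its tail and on the
numbers $\min(g_i,2m+2)$. In particular, for each $m$, the Kostant cuspidal
tableaux form finitely many families, each obtained from one tableau by
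increasing its gaps of size $2m+2$ arbitrarily.
\end{enumerate}}

For $\mu\vdash m$, let $k_\mu(n)$ be the number of Kostant positive
involutions of shape $(n-m,\mu)$. The Asymptotic Shape Conjecture of
\cite[Section~6.9]{MMM}, see also \cite{CM2}, predicts that their proportion
among all involutions of this shape tends to $1$. Our second result, proved
in Section~\ref{s6}, describes the behaviour of $k_\mu(n)$ for every $\mu$.
For a standard tableau $S$ of shape $\mu$, let $\hat S$ be the tableau with
tail $S$ and all gaps equal to $2m+1$. Let $f^\mu$ be the number of standard
tableaux of shape $\mu$, and let $s_\mu$ count those $S$ for which $\hat S$
is Kostant positive.

{\bf Theorem B.} {\em Let $\mu\vdash m$.
\begin{enumerate}[$($a$)$]
\item For $n\geq 2m^2+4m+1$, the function $k_\mu(n)$ is a polynomial of
degree $m$. The proportion of Kostant positive involutions of shape
$(n-m,\mu)$ tends to $s_\mu/f^\mu$.
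\item The number $s_\mu$ is at least $1$ and at most the number of Kostant
positive standard tableaux of shape $\mu$.
\end{enumerate}}

So the limit always exists and is never zero. It need not be $1$: since
$2143$ is negative, it is $1/2$ for $\mu=(2,2)$.

The last result, proved in Section~\ref{s5}, transports both positive and
negative answers to larger ranks, in a non-consecutive way. Let $S$ be a
standard tableau of size $m$ and let $0\leq i\leq m$. Define $S^{i,r}$ as
follows: add $r$ to all entries larger than $i$, put the new entry $i+j$ into
column $j$, for $j=1,\dots,r$, and sort the columns.

{\bf Theorem C.} {\em If $r\geq 3m+1$, then $S^{i,r}$ is Kostant positive if
and only if $S$ is.}

For $i\in\{0,m\}$, this is contained in K{\aa}hrstr{\"o}m's theorem on
parabolic subgroups \cite{Ka}. For the tableau of $2143$ and $i=2$, the
construction gives the family $32145\dots(n-3)n(n-1)(n-2)$ of \cite{CM1}.

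These results fall short of a classification of all Kostant positive
permutations. Theorem~A leaves one finite problem for each $m$, and we do not
solve these problems or give a closed formula for $s_\mu$.

As in \cite{KMM,CM1}, we view Kostant's problem as a question about
homomorphisms between translates of a simple module. The duality of Brundan
and Kleshchev \cite{BK1,BK2} moves this question to quiver Hecke algebras.
We show that it is enough to use translations which cannot move one chosen
entry of the first row. For these, the first row can be cut at that entry.
After the cut, lengthening the row amounts to doubling a vertex of the quiver,
and an isomorphism of Maksimau \cite{Mk} applies.

\section{Preliminaries}\label{s2}

\subsection{Tableaux}\label{s2.1}

We need singular blocks as well. From now on, a {\em tableau} has positive
integer entries, called {\em letters}, which increase strictly along rows and
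weakly down columns. Its {\em content} records the multiplicity of each
letter. Entries below the first row are called {\em lower}. We write
$T_{\leq s}$ for the subtableau formed by the letters that are at most $s$.
We write $T+[a,b]$ for the result of putting $a+j-1$ into column $j$, for
$1\leq j\leq b-a+1$, and sorting the columns.

Recall the crystal operators. Read the letters $q$ and $q+1$ column by column
from left to right, each column from the bottom up. Match them as opening and
closing brackets, respectively. Then $\te_q$ changes the last unmatched $q+1$
to $q$, and $\tf_q$ changes the first unmatched $q$ to $q+1$. The result is $0$
if there is no such letter. The superscript ``$\max$'' denotes the largest
power which gives a non-zero result.

Each word $\bb=(b_1,\dots,b_N)$ has a row-strict insertion tableau $T(\bb)$.
We call $\bb$ a {\em row word} of $T=T(\bb)$ if it is a concatenation of
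strictly increasing blocks whose lengths are the row lengths of $T$ in some
order. An example is the {\em reading word}, which lists the rows of $T$ from
the bottom one to the top one.

\subsection{Category $\mathcal O$}\label{s2.2}

Let $\g=\mathfrak{gl}_N(\mathbb C)$, $U=U(\g)$ and $V=\mathbb C^N$. Let
$L(\bb)$ be the simple module with highest weight $(1-b_1,\dots,N-b_N)$. Put
$L_T=L(\bb)$ for the reading word $\bb$ of $T$. We call $T$ {\em positive} if
$L_T$ is Kostant positive, and {\em negative} otherwise. For standard
tableaux, this agrees with Section~\ref{s1}.

We use the following classical facts, see \cite{Ja}. The ideal $\Ann L(\bb)$
determines, and is determined by, $T(\bb)$. The central character corresponds
to the content. The associated variety is the closure of the nilpotent orbit
whose Jordan type is given by the column lengths. Hence, if
$\Ann L_T\subset\Ann L_P$, then the shape of $P$ dominates that of $T$.
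A simple Harish-Chandra bimodule with integral central characters is
determined by its left and right annihilators, and the two corresponding
tableaux have the same shape.

There are decompositions $-\otimes V=\bigoplus_qE_q$ and
$-\otimes V^*=\bigoplus_qF_q$ with $E_q$ and $F_q$ exact and biadjoint,
see \cite{CR}. Applied to a parabolic Verma module, $E_q$ gives a module
filtered by parabolic Verma modules in whose words one $q+1$ is changed to
$q$. The functor $F_q$ makes the opposite change. For a word
$v=(q_1,\dots,q_d)$ in positive integers, put $E^v=E_{q_d}\cdots E_{q_1}$, and
define $\te^v$ similarly. If $\te^vT\neq0$, then $E^vL_T\neq0$. For $d=1$, the
converse holds too.

\subsection{Quiver Hecke algebras}\label{s2.3}

Let $R(\beta)$ be the quiver Hecke algebra of type $A_\infty$, with its
idempotents indexed by words, and let $\circ$ be the induction product, see
\cite{KL}. The functor $e_q$ restricts a module to the words with last letter
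$q$, and $e_q^*$ to those with first letter $q$. Put
$e^v=e_{q_d}\cdots e_{q_1}$.

A segment $[i,j]$ gives a one-dimensional module with the word
$(i,i+1,\dots,j)$. For a multisegment $\m$, let $Z(\m)$ be the simple head of
the product of its segments, ordered by decreasing beginnings or, equivalently,
by decreasing ends. Empty segments are ignored. For a tableau $T$, let
$\m(T)$ have one segment $[j,x-1]$ for each entry $x$ in column $j$, and put
$D_T=Z(\m(T))$. We use the following results.

\begin{enumerate}[$($R1$)$]
\item A simple module is determined by its lexicographically highest word.
For $Z(\m)$, this word is the concatenation of the segments in decreasing
lexicographic order, see \cite{KR}.

\item If $\te_q^{\max}T=\te_q^{\,h}T$, then $e_q^{h+1}D_T=0$, and $e_q^hD_T$
is the outer tensor product of $D_{\te_q^{\,h}T}$ with the simple
$R(h\alpha_q)$-module. If exactly one segment of $\m$ begins with $q$ and none
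begins with $q+1$, then $e_q^*Z(\m)=Z(\m')$, where $\m'$ is obtained by
removing $q$ from that segment. In this case, $(e_q^*)^2Z(\m)=0$ and the first
polynomial generator kills $e_q^*Z(\m)$. See \cite{KL,Va}, and \cite{CT} for
the comparison of the two crystals.

\item Let $\bb$ be a row word of $T$, and let $\mathfrak p$ be the parabolic
subalgebra given by its blocks. Consider the part of $\mathcal O^{\mathfrak p}$
with positive integer letters. Its Serre quotient by the simple modules of
non-maximal Gelfand-Kirillov dimension is equivalent to the category of
modules over cyclotomic quotients of the algebras $R(\beta)$. The quotient
functor sends $L(\bb)$ to $D_T$ and intertwines $E_q$ with $e_q$. It matches the
action of the degenerate affine Hecke algebra on $-\otimes V^{\otimes d}$ with
the quiver Hecke action on the last $d$ letters. See \cite{BK1,BK2} and
\cite[Sections~2 and~3]{BLW}.

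\item Fix a letter $p$. For a word $\mathbf i$, let $\phi(\mathbf i)$ be
obtained by adding $1$ to all letters larger than $p$ and replacing each $p$ by
$p,p+1$. Call a word {\em unordered} if some prefix contains more letters
$p+1$ than letters $p$. Let $1_\phi$ be the sum of the idempotents of all words
$\phi(\mathbf i)$. Then $R(\beta)$ is isomorphic to
$1_\phi R(\phi\beta)1_\phi$ modulo the elements factoring through unordered
words, see \cite[Theorem~2.12]{Mk}. The isomorphism doubles the strands
labelled $p$, and is compatible with concatenation.
\end{enumerate}

We also use a standard property of a Serre quotient functor $\pi$ on a
finite length category, for example multiplication by an idempotent. If $\pi$
kills no simple quotient of $M$ and no simple submodule of $M'$, then
\begin{equation}\label{eq-serre}
\Hom(M,M')\cong\Hom(\pi M,\pi M').
\end{equation}

\subsection{Kostant's problem and homomorphisms}\label{s2.4}

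Let $v$ and $u$ be words of length $d$ which are rearrangements of each
other, and let $D$ be an $R(\beta)$-module. A homomorphism $e^vD\to e^uD$ is
{\em natural} if it is given by an element of the quiver Hecke algebra on the
last $d$ letters. Put
\[
C_D(v,u)=\Hom(e^vD,e^uD)/\{\text{natural homomorphisms}\},
\qquad C_T=C_{D_T}.
\]
Let $\bb$ be a row word of $T$, let $L=L(\bb)$ and let $A=U/\Ann L$. Denote by
$\mathcal L$ the bimodule of adjointly finite endomorphisms of $L$. It has
finite length. The projection of $L\otimes V^{\otimes d}$ onto $E^vL$ is an
idempotent $1_v\in(A\otimes\End V^{\otimes d})^\g$. For a subquotient $B$ of
$\mathcal L$, put
\[
B(v,u)=1_u(B\otimes\End V^{\otimes d})^\g1_v.
\]
This is exact in $B$, since the adjoint action is semisimple.

\begin{proposition}\label{prop-hom}
\leavevmode
\begin{enumerate}[$($a$)$]
\item We have $\mathcal L(v,u)=\Hom_\g(E^vL,E^uL)$ and
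$(\mathcal L/A)(v,u)\cong C_T(v,u)$.
\item Let $X$ be a simple subquotient of $\mathcal L$ with left and right
annihilators $\Ann L_P$ and $\Ann L_Q$, where $P$ and $Q$ have shape $\nu$.
Assume that $\te^uP=\te^vQ\neq0$, and that the non-zero multiplicities in the
content of this tableau are the column lengths of $\nu$. Then $X(v,u)\neq0$.
\item The module $L$ is Kostant positive if and only if $C_T(v,u)=0$ for all
$v$ and $u$. In particular, the answer is the same for all row words of $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first formula in (a) is adjunction. Also by adjunction, all simple
quotients and submodules of $E^vL$ have the Gelfand-Kirillov dimension of $L$.
So (R3) and \eqref{eq-serre} identify $\mathcal L(v,u)$ with
$\Hom(e^vD_T,e^uD_T)$. By the first fundamental theorem of invariant theory,
$(U\otimes\End V^{\otimes d})^\g$ is generated by the center of $U$ and the
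degenerate affine Hecke algebra. Hence $A(v,u)$ corresponds to the natural
homomorphisms.

For (b), note that $M=X\otimes\End V^{\otimes d}$ is a simple bimodule over
$A\otimes\End V^{\otimes d}$. As $E^uL_P$ and $E^vL_Q$ are non-zero, so are
$1_uM$ and $M1_v$. Simplicity gives $1_uM1_v\neq0$. This is a Harish-Chandra
bimodule whose Gelfand-Kirillov dimension is at most that of $X$. On both
sides, its generalized central character is given by the content in the
statement. There is one tableau of this content and shape $\nu$, and all other
tableaux of this content correspond to larger orbits. Let $J$ be the
corresponding maximal ideal. Each simple subquotient of $1_uM1_v$ has
annihilator $J$ on both sides, so it is $U/J$. Therefore $1_uM1_v$ has a
non-zero $\g$-invariant.

Words as in (b) always exist, since $P$ and $Q$ can be raised to the highest
weight tableau of shape $\nu$. So (c) follows from (a) and (b).
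\end{proof}

We say that $X$ in (b) has {\em type} $(P,Q)$. The tableaux $P$ and $Q$ have
the content of $T$ and at most as many lower entries as $T$. Moreover,
\begin{equation}\label{eq-tau}
\te_qT=0\quad\text{implies}\quad\te_qP=\te_qQ=0,
\end{equation}
because the idempotent $1_{(q)}$ is then zero.

\subsection{Three reductions}\label{s2.5}

\begin{lemma}\label{lem-red}
\leavevmode
\begin{enumerate}[$($a$)$]
\item If $T$ is positive, then so are $\te_q^{\max}T$ and $\tf_q^{\max}T$.
\item Assume that all entries of $T$ are at most $n$. Then each of $T+[1,r]$ and
$T+[a,n]$ is positive if and only if $T$ is.
\item If $T_{\leq s}$ is positive and all letters of $v$ and $u$ are smaller
than $s$, then $C_T(v,u)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the symmetry which reverses a word and replaces each letter $x$ by
$n+1-x$. It comes from an automorphism of $U$, so it preserves Kostant
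positivity. It also preserves shapes and row words, and exchanges $\te_q$ with
$\tf_{n-q}$.

In (a), it is thus enough to treat $T^+=\te_q^{\max}T=\te_q^{\,h}T$. Let
$\psi:e^vD_{T^+}\to e^uD_{T^+}$ be a homomorphism. By (R2),
$\psi\otimes\mathrm{id}$ is a homomorphism $e^ve_q^hD_T\to e^ue_q^hD_T$. It is
natural, so it is given by an element $z$ on the last $d+h$ letters. Expand $z$
along the double cosets of $S_d\times S_h$. A non-trivial minimal
representative moves a strand from the first block to the second, and this
strand is labelled $q$. So the corresponding term factors through words ending
in $q^{h+1}$ and acts as zero. Hence we may take $z$ in the parabolic
subalgebra. Taking a diagonal matrix entry on the second tensor factor shows
that $\psi$ is natural.

For any word $\bb$, insertion gives $T(\bb,1,2,\dots,r)=T(\bb)+[1,r]$. Since
$\m(T+[1,r])=\m(T)$, the first case of (b) follows from
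Proposition~\ref{prop-hom}(c). Now let $\bb$ be a row word of $T$. By
symmetry, $(a,\dots,n,\bb)$ is a row word, with the same answer as $\bb$.
Symmetry also shows that, for $a\leq s\leq n$, its subword in the letters at
most $s$ has the shape of $T_{\leq s}$ with one more row, of length $s-a+1$.
So its tableau is $T+[a,n]$.

For (c), write $\m(T)=\m'+\m(T_{\leq s})$. All segments of $\m'$ end in letters
that are at least $s$, and the others end in smaller letters. So $D_T$ is a
quotient of $Z(\m')\circ D_{T_{\leq s}}$. By the Mackey formula, its
restriction to the corresponding parabolic subalgebra is
$Z(\m')\boxtimes D_{T_{\leq s}}$. As $e_qZ(\m')=0$ for $q<s$, the module
$e^vD_T$ is generated by $Z(\m')\boxtimes e^vD_{T_{\leq s}}$. On this subspace,
a homomorphism to $e^uD_T$ has the form $\mathrm{id}\otimes\psi$. By
assumption, $\psi$ is natural. Hence so is the original homomorphism.
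\end{proof}

If $\tf_qT=0$, then $\tf_q^{\max}\te_q^{\max}T=T$. So $T$ and $\te_q^{\max}T$
have the same answer. We call this move, and its inverse, a {\em reflection}.
Each order preserving relabelling of the letters is a sequence of reflections.

\section{Lengthening the first row}\label{s3}

\subsection{Main result}\label{s3.1}

Throughout this section, $T$ is a tableau of shape $\lambda$ with at most
$m$ lower entries, where $m\geq1$. We assume that each of the letters
\[
a,\ a+1,\ \dots,\ p:=a+2m
\]
occurs in $T$ exactly once, and in the first row. We call $[a,p]$ a {\em window}.
Let $c$ be the column of $p$ and put $k=p-c$. Then $c>2m$, and a letter $s$ of
the window lies in column $s-k$. Let $T^\sharp$ be obtained by adding $1$ to
all entries larger than $p$ and inserting a box with $p+1$ into the first row.

\begin{theorem}\label{thm-main}
The tableau $T^\sharp$ is positive if and only if $T$ is.
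\end{theorem}

This implies Theorem~A(a). Indeed, a tail and a sequence of gaps define a
standard tableau exactly when, for each $j$, the $j$-th entry of the second row
exceeds at least $j$ entries of the first row. As $j\leq m$, truncating the gaps
at $2m+1$ does not affect this condition. So each standard tableau arises from
its truncation by repeating the operation $\sharp$.

\subsection{Admissible words}\label{s3.2}

Call a word {\em admissible} if it does not contain $(a-1,a,\dots,p-1)$ as a
subsequence, consecutive or not.

Let $\mathfrak p$ be given by the reading word of $T$. For a simple or
parabolic Verma module $Y$ in $\mathcal O^{\mathfrak p}$, let $t_j(Y)$ be the
$j$-th letter in the last block of its word. The simple modules of maximal
Gelfand-Kirillov dimension are the $L_{T_1}$ with $T_1$ of shape $\lambda$. For
these, $t_j$ is the $j$-th entry of the first row.

\begin{lemma}\label{lem-row}
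Each simple subquotient $Y$ of $E^vL_T$ satisfies $t_j(Y)\leq t_j(L_T)$ for all
$j$. If $v$ is admissible and $Y$ is a quotient or a submodule of $E^vL_T$, then
$t_c(Y)=p$.
\end{lemma}

\begin{proof}
Let $\mathcal S(j,s)$ be the Serre subcategory of $\mathcal O^{\mathfrak p}$
generated by the simple modules with $t_j\leq s$. The words of the composition
factors of a Verma module arise by transpositions which move smaller letters to
the right. So $\mathcal S(j,s)$ is also generated by the parabolic Verma modules
with $t_j\leq s$. Hence it is stable under all $E_q$, which gives the first
claim. It is also stable under $F_q$ for $q\neq s$. For $j>1$, we have
$\mathcal S(j,s)\subset\mathcal S(j-1,s-1)$, so $F_s$ maps $\mathcal S(j,s)$ to
$\mathcal S(j-1,s-1)$.

Let $Y$ be a simple quotient or submodule, and suppose that
$Y\in\mathcal S(c,p-1)$. By adjunction, $L_T$ is a subquotient of
$F_{q_1}\cdots F_{q_d}Y$. Apply these functors one at a time, starting with
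$s=p-1$. The module stays in $\mathcal S(s+1-k,s)$, where $s$ drops by one
whenever $F_s$ is applied. Since $v$ is admissible, we end with $s\geq a-1$.
But then $s+1$ is in the window and $t_{s+1-k}(L_T)=s+1$, a contradiction.
\end{proof}

Note that $[a,p]$ is also a window of $T^\sharp$. For a word $v$, let
$v^\sharp$ be obtained by adding $1$ to all letters larger than $p$ and
replacing each $p$ by $p+1,p$. Then $v^\sharp$ is admissible if and only if $v$ is.

\begin{proposition}\label{prop-adm}
\leavevmode
\begin{enumerate}[$($a$)$]
\item Let $X$ be a simple subquotient of $\mathcal L$, for $L=L_T$, of type
$(P,Q)$. Then $p$ lies in the first row of both $P$ and $Q$, and in the same
column.
\item If $T$ is negative, then $C_T(v,u)\neq0$ for some admissible $v$ and $u$.
\item If $T^\sharp$ is negative, then $C_{T^\sharp}(v^\sharp,u^\sharp)\neq0$ for
some admissible $v$ and $u$.
\end{enumerate}
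\end{proposition}

\begin{proof}
We treat $T$ and $T^\sharp$ together, with $b=p$ and $b=p+1$, respectively. Let
$L$ be the corresponding module, and let $X$ be a simple subquotient of
$\mathcal L$ of type $(P,Q)$. By \eqref{eq-tau}, the letters $a,\dots,b$ lie in
strictly increasing columns of $P$. The columns of $P$ beyond the $m$-th have
one box. So $a+m,\dots,b$ lie in the first row, beyond column $m$. Let $c_P$ be
the column of $p$.

Let $n$ exceed all entries. For $s=1,\dots,m$, apply to $P$ the {\em sweep}
\[
\te_{n-1}^{\max},\quad\te_{n-2}^{\max},\quad\dots,\quad\te_s^{\max},
\]
in this order. By induction, the $s$-th sweep fills column $s$ with the letter
$s$. Indeed, the earlier columns contain no letter $q\geq s$, so a letter $q+1$
in column $s$ is never matched.

We claim that, after the $s$-th sweep, each of $a+m+s,\dots,b$ occurs once, in
its original box. Assume this for $s-1$, and consider the steps $q$ of the
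$s$-th sweep with $a+m+s-1\leq q\leq b$. Just before such a step, the only $q$ is
in the first row, beyond column $m$. It matches the $q+1$ in the first row, if
there is one, and no other letter. So the step changes exactly the lower letters
$q+1$ to $q$. This proves the claim. It also shows that all these steps have
the same exponent.

After $m$ sweeps, the first $m$ columns are constant and the letters
$p,\dots,b$ have not moved. Using $\te_q$ with $q\leq p-2$ or $q>b$, we now
decrease the other entries of the first row until this row is
\[
1,\ 2,\ \dots,\ c_P-1,\ p,\ p+1,\ p+2,\ \dots
\]
Let $u$ be the word of all operators applied so far. It is admissible: the letter
$p-1$ occurs only in the sweeps, and a strictly increasing subsequence takes at
most one letter from each of the $m$ sweeps.

If $b=p+1$, then $p$ and $p+1$ occur in $u$ only in blocks $(p+1)^hp^h$, one in
each sweep. Such a block changes $h$ lower letters $p+2$ to $p$. The word
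$(p+1,p)^h$ does the same, one box at a time. We make this replacement, after
which $u$ is in the image of $\sharp$. Define $c_Q$ and $v$ from $Q$ in the same
way.

We show that $c_P=c_Q$. Extend $u$ to a word $\bar u$ which shifts the letters
$p,p+1,\dots$ down to $c_P,c_P+1,\dots$, and extend $v$ to $\bar v$ similarly.
Each added $E_q$ is applied in a block where $q$ does not occur and $q+1$ occurs
once. So it is a translation equivalence, acting on simple modules by
relabelling. Both $\te^{\bar u}P$ and $\te^{\bar v}Q$ are the highest weight
tableau. By Proposition~\ref{prop-hom}, there is a non-zero homomorphism
$E^{\bar v}L\to E^{\bar u}L$. Let $Y$ be a simple quotient of its image. It is a
quotient of the source, so Lemma~\ref{lem-row} gives $t_c(Y)=c_Q$. It is a
subquotient of the target, so the same lemma gives $t_c(Y)\leq c_P$. A simple
submodule of the image gives the opposite inequality. This proves (a).

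It follows that $\te^uP=\te^vQ$. So $X(v,u)\neq0$ by
Proposition~\ref{prop-hom}(b). Choosing $X$ to be a subquotient of
$\mathcal L/A$ gives (b) and (c).
\end{proof}

\subsection{Cutting the first row}\label{s3.3}

Let $T_1$ be a tableau of shape $\lambda$ whose first row has $p$ in column $c$.
For $j>c$, the only entry $x$ in column $j$ satisfies $x\geq j+k$. Define
$\m^\circ(T_1)$ by replacing each of the corresponding segments $[j,x-1]$ of
$\m(T_1)$ by $[j+k,x-1]$. Put $D_{T_1}^\circ=Z(\m^\circ(T_1))$.

Let $y$ be the concatenation of the words $(j,j+1,\dots,j+k-1)$, for
$j=\lambda_1,\lambda_1-1,\dots,c+1$. Let $1_{y*}$ be the idempotent of all words
beginning with $y$. We claim that
\begin{equation}\label{eq-cut}
1_{y*}D_{T_1}\cong D_{T_1}^\circ.
\end{equation}
Remove the letters of $y$ one at a time. When we come to the letter
$q\in[j,j+k-1]$ of the $j$-th word, the segment from column $j$ begins with $q$.
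Those from earlier columns begin with letters smaller than $j$. Those from later
columns begin with letters that are at least $j+1+k>q+1$. So (R2) applies at each
step and gives \eqref{eq-cut}.

\begin{proposition}\label{prop-cut}
For admissible $v$ and $u$, we have $C_T(v,u)\cong C_{D_T^\circ}(v,u)$.
\end{proposition}

\begin{proof}
The modules $e^vD_T$ and $e^uD_T$ are modules over some $R(\gamma)$. By (R3),
\eqref{eq-serre} and Lemma~\ref{lem-row}, each of their simple quotients and
submodules is some $D_{T_1}$ as above. By \eqref{eq-cut}, none of these is killed
by $1_{y*}$. So \eqref{eq-serre} identifies $\Hom(e^vD_T,e^uD_T)$ with the space of
$1_{y*}R(\gamma)1_{y*}$-linear maps $e^vD_T^\circ\to e^uD_T^\circ$.

This corner algebra acts through the quiver Hecke algebra on the letters after
$y$. To see this, let $q$ be the first letter of $y$. By the Mackey formula,
$1_{q*}R(\gamma)1_{q*}$ is spanned by $R(\alpha_q)\otimes R(\gamma-\alpha_q)$
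and by elements factoring through words which begin with $qq$. By (R2), the latter
act as zero and $R(\alpha_q)$ acts by scalars. Repeat this for the other letters
of $y$.

Thus $1_{y*}$ induces an isomorphism
$\Hom(e^vD_T,e^uD_T)\cong\Hom(e^vD_T^\circ,e^uD_T^\circ)$. It commutes with the
action on the last $d$ letters, so it matches the natural homomorphisms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{s3.4}

By Propositions~\ref{prop-hom}(c), \ref{prop-adm} and \ref{prop-cut}, it is
enough to prove that
\begin{equation}\label{eq-goal}
C_{T^\sharp}(v^\sharp,u^\sharp)\cong C_{D_T^\circ}(v,u)
\end{equation}
for admissible $v$ and $u$. We cut $T^\sharp$ using the same $c$ and $k$.

The multisegment $\m^\circ(T^\sharp)$ is obtained by applying $\phi$ to each
segment of $\m^\circ(T)$. Indeed, the entries that are at most $p$ give segments
ending before $p$, which do not change. The segment of the new box becomes empty.
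The other segments from the first row begin after $p$ and are shifted by one. A
lower entry $x>p$ in column $j$ gives $[j,x-1]$, which contains $p$ and becomes
$[j,x]$.

In particular, each segment of $\m^\circ(T^\sharp)$ contains both or neither of
$p$ and $p+1$. So $D_{T^\sharp}^\circ$ has no unordered words. By (R1), its
highest word is the image under $\phi$ of the highest word of $D_T^\circ$. The map
$\phi$ preserves the lexicographic order. Hence, under (R4),
\begin{equation}\label{eq-sub}
1_\phi D_{T^\sharp}^\circ\cong D_T^\circ,\qquad
1_\phi e^{v^\sharp}D_{T^\sharp}^\circ\cong e^vD_T^\circ,\qquad
1_\phi e^{u^\sharp}D_{T^\sharp}^\circ\cong e^uD_T^\circ.
\end{equation}
Here we use that $e^v$ selects the words ending in the reverse of $v$.

Let $D_{T_1}$ be a simple quotient of $e^{v^\sharp}D_{T^\sharp}$ or a simple
submodule of $e^{u^\sharp}D_{T^\sharp}$. By Lemma~\ref{lem-row}, the first row of
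$T_1$ has $p$ in column $c$ and $p+1$ in column $c+1$. The letters $p$ and $p+1$
occur equally often in $v^\sharp$, so $p+1$ occurs only once in $T_1$. It follows
that each segment of $\m^\circ(T_1)$ contains both or neither of $p$ and $p+1$. By
(R1), we get $1_\phi D_{T_1}^\circ\neq0$.

We can therefore repeat the proof of Proposition~\ref{prop-cut} for $T^\sharp$,
with the idempotent of the words of the form $y\phi(\mathbf i)$ in place of
$1_{y*}$. Together with (R4) and \eqref{eq-sub}, it gives
\[
\Hom(e^{v^\sharp}D_{T^\sharp},e^{u^\sharp}D_{T^\sharp})\cong
\Hom(e^vD_T^\circ,e^uD_T^\circ).
\]
It remains to compare natural homomorphisms. Consider a word of
$D_{T^\sharp}^\circ$ ending in a rearrangement of $v^\sharp$. The part before this
suffix contains $p$ and $p+1$ equally often, so the suffix is not unordered. Hence
the action on the last letters also factors through the isomorphism in (R4). So the
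natural homomorphisms on the two sides correspond. This proves \eqref{eq-goal} and
the theorem.

\section{Kostant cuspidal tableaux}\label{s4}

Let $T$ be standard. Deleting its largest entry gives a tableau $T'$. Deleting
the entry $1$, rectifying and relabelling gives a tableau $T''$. These are the
tableaux of the two maximal proper consecutive patterns. By \cite{CM1}, $T$ is
Kostant cuspidal exactly when it is negative and both $T'$ and $T''$ are positive.
The next statement gives Theorem~A(b).

\begin{corollary}\label{cor-cusp}
Let $T$ be standard with $m$ lower entries. Let $T^\sharp$ be obtained by adding
$1$ to a gap of size at least $2m+2$. Then $T^\sharp$ is Kostant cuspidal if and
only if $T$ is. Moreover, a Kostant cuspidal $T$ has $g_0,g_m\leq2m+1$.
\end{corollary}

\begin{proof}
In both $T'$ and $T''$, at least $2m+1$ consecutive letters of the gap remain in
the first row, and there are at most $m$ lower entries. Clearly,
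$(T^\sharp)'=(T')^\sharp$. The slide which computes $T''$ either leaves the first
row within the first $m$ columns or stays in that row. Its course depends only on
the relative order of the entries in the first $m+1$ columns. So
$(T^\sharp)''=(T'')^\sharp$. Now apply Theorem~\ref{thm-main} to $T$, $T'$ and
$T''$. If $g_m\geq2m+2$, then $T=(T')^\sharp$. If $g_0\geq 2m+2$, then
$T=(T'')^\sharp$. In either case, $T$ is not cuspidal.
\end{proof}

\section{Inserting a long row}\label{s5}

We prove Theorem~C. Let $S_0$ be obtained from $S$ by adding $r$ to all entries
larger than $i$. Put
\[
T=S^{i,r}=S_0+[i+1,i+r],\qquad T_1=S_0+[i+1,m+r].
\]
By Lemma~\ref{lem-red}, the tableaux $S$, $S_0$ and $T_1$ have the same answer.

Both $T$ and $T_1$ have $m$ lower entries. As $r\geq3m+1$, both have the window
$[i+m+1,i+3m+1]$, with $c=3m+1$ and $k=i$. Their first $c$ columns coincide. In
both, the entry of a column $j>c$ is $i+j$, so its segment becomes empty after the
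cut. Hence $D_T^\circ=D_{T_1}^\circ$. By Propositions~\ref{prop-adm}(b) and
\ref{prop-cut}, each of $T$ and $T_1$ is positive exactly when
$C_{D_T^\circ}(v,u)=0$ for all admissible $v$ and $u$. This proves Theorem~C.

\section{Counting Kostant positive involutions}\label{s6}

\subsection{A Kostant positive family for each shape}\label{s6.1}

\begin{theorem}\label{thm-pos}
Let $S$ be the standard tableau of shape $\mu$ filled row by row. Then $\hat S$ is
Kostant positive.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-pos}}\label{s6.2}

Fix $m\geq1$. Let $\mathcal K$ be the class of tableaux with the following
properties, where $n$ denotes the largest entry:
\begin{itemize}
\item each of $1,\dots,n$ occurs;
\item there are at most $m$ lower entries, and they increase strictly when read
row by row from the top;
\item at least $2m+1$ letters lie before the first lower entry, between any two
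lower entries, and after the last one.
\end{itemize}
Call a lower entry {\em single} if its letter does not occur in the first row, and
{\em double} otherwise. By Theorem~\ref{thm-main}, we may lengthen the intervals in
the third condition at will.

We show that each $T\in\mathcal K$ is positive, by induction on the number of lower
entries plus the number of single entries. If there are no lower entries, then
$L_T$ is finite dimensional and hence Kostant positive.

A double entry can be moved to an adjacent letter occurring only in the first row,
and this move is a reflection. Suppose that the last row has length $h$ and consists
of double entries. By reflections, we turn it into $n-h+1,\dots,n$. The result is
$T^-+[n-h+1,n]$, where $T^-\in\mathcal K$ is $T$ without its last row. So $T$ is
positive by induction and Lemma~\ref{lem-red}(b).

Suppose next that, in the last row, a single entry $x$ is followed by a double
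entry. Move the latter to $x+1$. The lower letters $x$ and $x+1$ are now matched. So
$\te_x^{\max}$ is a reflection, and it changes the $x+1$ in the first row to $x$.
Now $x$ is double and $x+1$ is single. Move the double entry far to the left, having
lengthened the preceding interval beforehand. We obtain a tableau in $\mathcal K$ in
which the two entries have exchanged their kinds. Repeating this, we may assume that
the largest lower entry is single. Denote it by $p+1$. We may also assume that the
interval before it has at least $2m+2$ letters.

Suppose that $T$ is negative, and let $X$ be a simple subquotient of $\mathcal L/A$
of type $(P,Q)$. Apply Proposition~\ref{prop-adm}(a) to the window $[p-2m,p]$. As
$P$ and $Q$ have the same shape, equally many entries follow $p$ in their first
rows. By \eqref{eq-tau}, we have $\te_qP=0$ for $q>p$. So $\te_pP=0$ holds exactly
when all of $p+1,\dots,n$ lie in the first row of $P$. The same is true for $Q$.
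This leaves two cases.

{\em Case 1: $\te_pP=\te_pQ=0$.} Then $P_{\leq p}$ and $Q_{\leq p}$ have the same
shape. Raise them to the highest weight tableau by words $u$ and $v$ in letters
smaller than $p$. Proposition~\ref{prop-hom} gives $C_T(v,u)\neq0$. But
$T_{\leq p}\in\mathcal K$ is positive by induction. This contradicts
Lemma~\ref{lem-red}(c).

{\em Case 2: $\te_pP\neq0$ and $\te_pQ\neq0$.} Raise $P$ and $Q$ to the highest
weight tableau by words $u$ and $v$ beginning with $p$. Again, $C_T(v,u)\neq0$. By
(R2), we have $e_pD_T=D_{\te_pT}$, so $\te_pT$ is negative. However, $\te_p$ turns
the single entry $p+1$ into the double entry $p$. After relabelling, $\te_pT$ is in
$\mathcal K$ and is positive by induction.

Both cases are impossible, so $T$ is positive. As $\hat S\in\mathcal K$ for
$m=|\mu|$, the theorem follows.

\subsection{Proof of Theorem B}\label{s6.3}

Theorem~\ref{thm-pos} gives $s_\mu\geq1$. Now let $S$ be any standard tableau of
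shape $\mu$ with $\hat S$ positive. For each lower entry $x$ of $\hat S$, apply
$\te_{x-1}^{\max}$, which changes $x$ to $x-1$. After relabelling, we get
$S_0+[1,r]$, where $S_0$ is an order preserving relabelling of $S$ and $r$ is the
length of the first row. By Lemma~\ref{lem-red}, $S$ is positive. This proves (b).

For (a), sort the standard tableaux of shape $(n-m,\mu)$ into classes by their
tail and their truncated gaps $\bar g_i=\min(g_i,2m+1)$. There are finitely many
classes, and the answer is constant on each of them by Theorem~A. Let
$n\geq m+(m+1)(2m+1)=2m^2+4m+1$. Consider a class in which exactly $h$ of the
$\bar g_i$ equal $2m+1$. If $h=0$, it has no tableau of size $n$. Otherwise it has
\[
\binom{n-m-\sum_i\bar g_i+h-1}{h-1}
\]
such tableaux. This is a polynomial in $n$ of degree $h-1$. The classes with
$h=m+1$ are those of the tableaux $\hat S$. So $k_\mu(n)$ is a polynomial with
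leading term $s_\mu n^m/m!$. In the same way, the number of all standard tableaux of
shape $(n-m,\mu)$ has leading term $f^\mu n^m/m!$. This completes the proof.

\end{document}
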